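# Self-adjointness of the stress tensor and local, causal localization observables on globally hyperbolic spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moretti built position measurements for a finite laboratory from the stress tensor of the free scalar field in the Minkowski vacuum representation. He proved that they commute when the laboratories lie in causally separated double cones. We extend this theorem to every globally hyperbolic spacetime, every quasi-free Hadamard representation and arbitrary causally separated open sets. We also obtain exact causality on all achronal sets of the laboratory. The main step is a proof that the smeared stress tensor is essentially self-adjoint in this generality. In Minkowski space we show that Moretti's global, nonlocal position observable is a limit of strictly local causal ones.

## 1. Known results and what is new

For the massive scalar field in the Minkowski vacuum representation, Moretti [1] proves two main results.

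* The energy density in a timelike direction $u$, smeared with $f^2$, defines a causal positive operator-valued measure (POVM) $A^u_f$ on each spacelike hyperplane [1, Thm. 5.2]. Its effects are not local observables.
* Let $H(\Delta)$ be the smeared energy in $\Delta$, made positive by adding a multiple of the volume. For a bounded subset $\Delta_0$ of a hyperplane, $B(\Delta)=H(\Delta_0)^{-1/2}H(\Delta)H(\Delta_0)^{-1/2}$ is a POVM on $\Delta_0$. Its effects lie in the algebra of any double cone containing $\Delta_0+\operatorname{supp}f$, so they commute for causally separated double cones [1, Thms. 6.4, 6.17].

Three questions are left open in [1, Remark 6.5 and §7]: the extension to curved spacetimes, the causality of $B$, and the role of the unitaries through which $B$ is related to $A_f^u$. Causality on Cauchy surfaces and achronal sets is known for global one-particle observables in Minkowski space [5, 6].

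The locality proof in [1] uses Haag duality and essential self-adjointness of the stress tensor. The latter is known for ground states on static spacetimes [3, Thm. 5.2]. In general quasi-free Hadamard representations, Sanders [2] proved it for the Wick square without derivatives, smeared with a sum of squares. For Wick squares with derivatives and the same smearings, he reduced it to a one-particle problem. To my knowledge that problem has remained open; see also [1, Remark 4.3]. In related work, Strohmaier [4] implements compactly supported metric perturbations unitarily in pure quasi-free Hadamard representations.

This paper proves the following.

1. The stress tensor is essentially self-adjoint for every real test tensor, in every quasi-free Hadamard representation, and is affiliated with the algebra of every neighbourhood of the support (Theorem 1).
2. The locality theorem of [1] holds on every globally hyperbolic spacetime and for arbitrary open sets. The observables can be made exactly causal on all achronal sets, and those of [1] already are (Theorems 2 and 3).
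3. For each fixed $f$, strictly local causal POVMs converge to $A_f^u$, with no intervening unitary (Theorem 4).

## 2. Setting and statements

Let $(M,g)$ be globally hyperbolic, of dimension $d\ge2$ and signature $(-,+,\dots,+)$. Let $P=-\Box_g+V$ with $V$ smooth and real. Write $\mathcal S$ for the real smooth solutions of $P\varphi=0$, and $E$ for the retarded minus the advanced Green operator. Let $\mathcal N^+$ be the set of nonzero covectors that are positive on future timelike vectors, and put $\mathcal N^-=-\mathcal N^+$.

Fix a quasi-free Hadamard state, pure or mixed. Its two-point function $\Lambda$ is a distributional bisolution with
$$\Lambda(\bar f,f)\ge0,\qquad \Lambda-\Lambda^T=-iE,\qquad WF(\Lambda)\subset\mathcal N^-\times\mathcal N^+ .\tag{1}$$
Let $K:C_c^\infty(M;\mathbb C)\to\mathfrak h$ be the linear map into a Hilbert space with $\langle Kf,Kf'\rangle=\Lambda(\bar f,f')$ and dense range $\mathfrak h_0$. The GNS representation acts on the symmetric Fock space over $\mathfrak h$, with vacuum $\Omega$ and field $\phi(f)=a^*(Kf)+a(K\bar f)$.

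The Wightman domain $\mathcal F_0$ is the algebraic Fock space over $\mathfrak h_0$. For open $O$, let $\mathfrak W(O)$ be the von Neumann algebra generated by the $e^{i\phi(f)}$ with real $f\in C_c^\infty(O)$. Algebras of causally separated sets commute.

Let $D$ be a real, formally self-adjoint differential operator with smooth compactly supported coefficients. Put $q_D(\varphi)=\frac12\int\varphi D\varphi\,d\mathrm{vol}$, and let $\hat q_D$ be its normally ordered quantization on $\mathcal F_0$.

**Theorem 1.**

(a) If $D$ has order at most two, then $\hat q_D$ is essentially self-adjoint. Its closure is affiliated with $\mathfrak W(O)$ for every open $O\supset\operatorname{supp}D$.

(b) For $D$ of any order, $\hat q_D$ is bounded below if and only if $q_D\ge0$ on $\mathcal S$.

After integration by parts, (a) covers the stress tensor with any curvature coupling and any real test tensor. Part (b) is a quantum energy inequality without the sum-of-squares hypothesis of [7]. Closely related bounds for classically positive Hamiltonians are due to Helfer [8].

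### Laboratories, fluxes and currents

In Theorems 2–4 we take $V=m^2\ge0$ and
$$T_{ab}[\varphi]=\partial_a\varphi\,\partial_b\varphi-\tfrac12g_{ab}(\partial^c\varphi\,\partial_c\varphi+m^2\varphi^2).$$

A *laboratory* is a nonempty, connected, relatively compact, causally convex open set $L$. It is globally hyperbolic. The letter $\Delta$ denotes achronal Borel subsets of $L$. We write $\Delta\prec\Delta'$ if every inextendible timelike curve of $L$ that meets $\Delta$ also meets $\Delta'$.

Take local coordinates $(t,y)$ with $\partial_t$ future timelike and $d\mathrm{vol}=\mu\,dt\,dy$. Locally, $\Delta$ is a graph $t=\vartheta(y)$ over a Borel set, with a Lipschitz constant independent of $\Delta$. The *flux* of a vector field $Y$ is given locally by
$$\mathrm{Fl}(Y;\Delta)=\int\mu\,(Y^t-Y^i\partial_i\vartheta)\,dy .\tag{2}$$
It is independent of coordinates by the area formula, and $|\mathrm{Fl}(Y;\Delta)|\le C_L\sup_L|Y|$. At density points of the base where $\vartheta$ is differentiable, the tangent plane contains no timelike vector. Hence future causal fields have nonnegative flux. (We count $0$ as future causal.)

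A *current* assigns to $\varphi\in\mathcal S$ the vector field
$$J^c[\varphi](x)=\int F^{c\,ab}(x,x')\,T_{ab}[\varphi](x')\,d\mathrm{vol}(x'),$$
where $F$ is real, smooth and compactly supported in $x'$, locally uniformly in $x$. It is *positive* if every $J[\varphi]$ is future causal on $L$. It is *conserved* if every $J[\varphi]$ is divergence-free on $L$. Put $\Delta^F=\bigcup_{x\in\Delta}\operatorname{supp}F(x,\cdot)$.

Fix a smooth, future timelike, divergence-free vector field $X$ on $M$; one is constructed in §6. Let $\hat J(x)$ be the quantized current and $q_\Delta(\varphi)=\mathrm{Fl}(J[\varphi];\Delta)$. For $\eta\ge0$ and $\Psi\in\mathcal F_0$ define
$$H(\Delta)=\hat q_\Delta+\eta\,\mathrm{Fl}(X;\Delta),\qquad J_\Psi(x)=\langle\Psi,\hat J(x)\Psi\rangle+\eta\|\Psi\|^2X(x).$$
Let $\eta_0$ be the infimum of the $\eta\geq0$ for which every $J_\Psi$ is future causal on $L$.

**Theorem 2.** Let $J$ be positive. Then $\eta_0<\infty$, and each $H(\Delta)$ is essentially self-adjoint. Fix $\eta>\eta_0$ and $\Delta_0$ with $\mathrm{Fl}(X;\Delta_0)>0$, and put $H_0=\overline{H(\Delta_0)}$. Let $\mathcal A$ consist of the Borel subsets of $\Delta_0$ or, if $J$ is conserved, of all $\Delta\prec\Delta_0$.

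For $\Delta\in\mathcal A$, the densely defined operator $H_0^{-1/2}H(\Delta)H_0^{-1/2}$ extends to an operator $0\le B(\Delta)\le1$ with these properties.

(a) *Normalization.* $B(\Delta_0)=1$, and $B$ is weakly $\sigma$-additive on the Borel subsets of each member of $\mathcal A$.

(b) *Locality.* $B(\Delta)\in\mathfrak W(O)$ for every open $O\supset(\Delta\cup\Delta_0)^F$. Effects of two laboratories therefore commute whenever these open sets can be chosen causally separated.

(c) *Causality.* If $J$ is conserved and $\Delta\prec\Delta'\prec\Delta_0$, then $B(\Delta)\le B(\Delta')$. If moreover $\Delta_0$ is a Cauchy surface of $L$, then $B$ is defined on all achronal Borel subsets of $L$ and is a normalized POVM on every Cauchy surface $S$ of $L$. In that case $B(\Delta)\le B(\Delta')$ whenever $S\cap(J^+(\Delta)\cup J^-(\Delta))\subset\Delta'\subset S$.

(d) *Probabilities approximate energy fractions.* For unit $\Psi\in\operatorname{Dom}H_0$ and $\mathsf e=\langle\Psi,H_0\Psi\rangle$,
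$$\Big|\langle\Psi,B(\Delta)\Psi\rangle-\mathsf e^{-1}\big\|\overline{H(\Delta)}^{1/2}\Psi\big\|^2\Big|\le \mathsf e^{-1}\|(H_0-\mathsf e)\Psi\| .$$
In particular, if $f$ is real and $q_{\Delta_0}(Ef)>0$, the probability of $\Delta$ in the state $e^{i\lambda\phi(f)}\Omega$ is $q_\Delta(Ef)/q_{\Delta_0}(Ef)+O(\lambda^{-1})$ as $\lambda\to\infty$.

The construction of [1] is the case of the Minkowski vacuum with $X=u$ constant and
$$J_f[\varphi](x)=\int f(x'-x)^2\,j[\varphi](x')\,d^4x',\qquad j^a[\varphi]=-T^{ab}[\varphi]u_b .\tag{3}$$
This current is positive and conserved, and the strict positivity assumed in [1] gives $\eta>\eta_0$. So (c) proves the causality expected in [1, Remark 6.5]. Part (b) is stronger even in this case. For example, it applies to a ball and a surrounding spherical shell, which never lie in disjoint double cones.

### Existence without symmetries

Let $u$ be any smooth future timelike vector field. Norms refer to the Riemannian metric $g+2|u|^{-2}u^\flat\otimes u^\flat$, where $|u|^2=-g(u,u)$. Define $j[\varphi]$ as in (3), and put $e[\varphi]=|u|^{-2}T[\varphi](u,u)$.

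**Theorem 3.** Let $O\supset\bar L$ be open and relatively compact. Let $\kappa>\kappa_0:=\sup_O\|\mathcal L_ug\|$, in operator norm. For small $\tau>0$ there are positive currents $J'_\tau$ and $J_\tau$, with kernels supported in $O\times O$, such that the following hold for every $\varphi\in\mathcal S$.

(a) The kernel of $J'_\tau$ is supported within distance $C\tau$ of the diagonal, and $\sup_\Delta|\mathrm{Fl}(J'_\tau[\varphi]-j[\varphi];\Delta)|\to0$ as $\tau\to0$.

(b) $J_\tau$ is conserved, and
$$\limsup_{\tau\to0}\ \sup_\Delta|\mathrm{Fl}(J_\tau[\varphi]-j[\varphi];\Delta)|\le(2d+1)\,\kappa\int_Oe[\varphi]\,d\mathrm{vol}.$$

Thus every laboratory carries an exactly causal localization observable with effects in $\mathfrak W(O)$. If $u$ is Killing on $O$, then $\kappa$ can be arbitrarily small. In general some error in (b) is unavoidable, because the classical energy is not conserved.

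### The global observable as a limit

**Theorem 4.** Consider the vacuum on four-dimensional Minkowski space, with $m>0$. Fix a constant unit future timelike $u$, a real test function $f$ with $\int f^2=1$, a spacelike hyperplane $\Sigma$, and $0<\beta<1$. Let $\Delta_R\subset\Sigma$ be concentric open balls of radius $R$, and let $L_R$ be the double cone over $\Delta_R$.

There are effects $B_R(\Delta)$, defined for all achronal Borel $\Delta\subset L_R$, with the following properties.

* They satisfy Theorem 2(a) and (c), with $\Delta_0=\Delta_R$.
* They lie in $\mathfrak W(O)$ for every open $O\supset\bar L_R+\operatorname{supp}f+[-R^\beta,R^\beta]u$.
* For every $\Psi\perp\Omega$,
$$\lim_{R\to\infty}\ \sup_{\Delta\subset\Sigma\ \mathrm{Borel}}\big|\langle\Psi,B_R(\Delta\cap\Delta_R)\Psi\rangle-\langle\Psi,A_f^u(\Delta)\Psi\rangle\big|=0 .$$

## 3. Quadratic operators on Fock space

By (1) and [11, Thms. 8.2.12–13], the operators $\Lambda$ and $\Lambda^T$ map $C_c^\infty$ to $C^\infty$. They extend to compactly supported distributions $v$, with
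$$WF(\Lambda v)\subset\mathcal N^-,\qquad WF(\Lambda^Tv)\subset\mathcal N^+.\tag{4}$$
For $z\in\mathfrak h$ define the distributional solutions $\psi_z(f)=\langle K\bar f,z\rangle$ and $\varphi_z=\psi_z+\bar\psi_z$. The map $z\mapsto\psi_z$ is injective, and $\psi_{Kf}=\Lambda f$ is smooth.

Call a real quadratic form $q$ on $\mathcal S$ *admissible in $O$* if $q(\varphi)=\sum_k\varphi(f_k)\varphi(f_k')$, where $f_k,f'_k\in C_c^\infty(O)$, the family of pairs is invariant under complex conjugation, and
$$\sum_k\big(\|Kf_k\|+|\varphi(f_k)|\big)\big(\|Kf'_k\|+|\varphi'(f'_k)|\big)<\infty\qquad(\varphi,\varphi'\in\mathcal S).\tag{5}$$
On $a^*(z_1)\cdots a^*(z_n)\Omega$, the operator $a(K\bar f)$ produces the factors $\psi_{z_i}(f)$. So the following series converges absolutely on each vector of $\mathcal F_0$:
$$\hat q=\sum_k{:}\phi(f_k)\phi(f'_k){:}\;=\;d\Gamma(h)+G+G^*,\qquad G=\sum_ka^*(Kf_k)a^*(Kf'_k).$$
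Here $h$ is symmetric on $\mathfrak h_0$. The pair creation term $G$ is determined by the antilinear trace-class operator
$$\gamma z=\tfrac12\sum_k\big(\langle z,Kf_k'\rangle Kf_k+\langle z,Kf_k\rangle Kf_k'\big),$$
and has norm at most $(n+2)\|\gamma\|_1$ on the $n$-particle space. With $q(\cdot,\cdot)$ the symmetric complex-bilinear extension of $q$, we have for $w,z\in\mathfrak h_0$
$$\langle w,hz\rangle=2q(\bar\psi_w,\psi_z),\qquad\langle w,\gamma z\rangle=q(\bar\psi_w,\bar\psi_z),\qquad q(\varphi_z)=\operatorname{Re}\langle z,(h+2\gamma)z\rangle.\tag{6}$$
Thus $\hat q$ depends only on $q$, and is its usual normally ordered quantization.

Any $\Phi,\Psi\in\mathcal F_0$ lie in the Fock space over a finite-dimensional $\mathfrak k\subset\mathfrak h_0$. The number $\langle\Phi,\hat q\Psi\rangle$ is then a linear functional of the quadratic polynomial $z\mapsto q(\varphi_z)$ on $\mathfrak k$. Every such functional is a combination of point evaluations. Hence
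$$\langle\Phi,\hat q\Psi\rangle=\sum_{i=1}^nc_i\,q(\varphi_i),\tag{7}$$
with $c_i\in\mathbb C$ and $\varphi_i\in\mathcal S$ independent of $q$.

**Lemma 5.** The form $q_D$ is admissible in every open $O\supset\operatorname{supp}D$, and $hz=KD\psi_z$. The seminorms $\|\gamma\|_1$ and $\|\hat q_D\Psi\|$, for $\Psi\in\mathcal F_0$, are continuous on the Fréchet space of operators $D$ of bounded order supported in a fixed compact set.

*Proof.* We split frequencies into half-spaces, as in [7]. By a partition of unity it suffices to treat $\frac12\int\chi\varphi D\varphi\,d\mathrm{vol}$, where $\chi$ is supported in a coordinate cube $(0,2\pi)^d\subset O$ with $\partial_0$ future timelike. Choose a real cutoff $\chi'$ in the cube, equal to $1$ on $\operatorname{supp}\chi$. Write $d\mathrm{vol}=\mu\,dx$ and $e_k=(2\pi)^{-d/2}e^{ikx}$ for $k\in\mathbb Z^d$. Parseval's identity gives the required expansion, with
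$$f_k=\chi'e_k/(2\mu),\qquad f_k'=D(\chi\bar e_k).$$
The numbers $\varphi(f_k)$ and $\varphi(f_k')$ decrease rapidly.

The number $\|Kf_k\|^2$ is the Fourier transform at $(k,-k)$ of a compactly supported distribution with wave front set in $\mathcal N^-\times\mathcal N^+$. It is therefore polynomially bounded, and rapidly decreasing on $\{k_0\ge0\}$. Likewise $\|Kf_k'\|^2$ is polynomially bounded, and rapidly decreasing on $\{k_0\le0\}$. This proves (5). The formula for $h$ follows from (6).

The seminorm $\|\gamma\|_1$ is the supremum of $\sum_i|\langle w_i,\gamma z_i\rangle|$ over pairs of finite orthonormal families in $\mathfrak h_0$. The seminorm $\|\hat q_D\Psi\|$ is the supremum of $|\langle\Phi,\hat q_D\Psi\rangle|$ over unit $\Phi\in\mathcal F_0$. By (6) and (7), both are everywhere finite suprema of continuous seminorms. The Banach–Steinhaus theorem makes them continuous. ∎

Part (a) of the next lemma is a criterion of Berezin's type; compare [2, 9]. Its proof follows Carleman's test for Jacobi matrices.

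**Lemma 6.** Let $q$ be admissible in $O$.

(a) If $h$ is essentially self-adjoint on $\mathfrak h_0$, then $\hat q$ is essentially self-adjoint on $\mathcal F_0$.

(b) For $Y\in\mathfrak W(O)'$ and $\Phi,\Psi\in\mathcal F_0$,
$$\langle\hat q\Phi,Y\Psi\rangle=\langle\Phi,Y\hat q\Psi\rangle.\tag{8}$$
Any essentially self-adjoint operator on $\mathcal F_0$ satisfying (8) has closure affiliated with $\mathfrak W(O)$.

(c) If $q\ge0$ on $\mathcal S$, then $\hat q\ge-\|\gamma\|_1$.

(d) For real $f$, the vector $e^{i\lambda\phi(f)}\Omega$ lies in the domain of $\overline{\hat q}$. In this state $\overline{\hat q}$ has mean $\lambda^2q(Ef)$ and standard deviation $O(\lambda)$ as $\lambda\to\infty$.

*Proof.* (a) The restriction $h_n$ of $d\Gamma(h)$ to the $n$-particle part of $\mathcal F_0$ is essentially self-adjoint [15, §VIII.10]. Suppose $\hat q^*\Psi=\pm i\Psi$. Testing against $n$-particle vectors shows that $\Psi_n\in\operatorname{Dom}h_n^*=\operatorname{Dom}\bar h_n$ and
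$$\bar h_n\Psi_n+G\Psi_{n-2}+G^*\Psi_{n+2}=\pm i\Psi_n .$$
Put $c_n=\operatorname{Im}\langle\Psi_{n+2},G\Psi_n\rangle$, with $c_n=0$ for $n<0$. Then $\pm\|\Psi_n\|^2=c_{n-2}-c_n$, so
$$\sum_{n\le N}\|\Psi_n\|^2\le|c_{N-1}|+|c_N| .$$
Also $\sum_n|c_n|/(n+2)\le\|\gamma\|_1\|\Psi\|^2$. Since the harmonic series diverges, $\liminf_N(|c_{N-1}|+|c_N|)=0$. Hence $\Psi=0$.

(b) Differentiating $[Y,e^{it\phi(f)}]=0$ gives (8) with $\phi(f)$ in place of $\hat q$, for real $f\in C_c^\infty(O)$. By iteration, $\langle p^*\Phi,Y\Psi\rangle=\langle\Phi,Yp\Psi\rangle$ for each polynomial $p$ in these fields. Apply this to conjugation-invariant partial sums of the series for $\hat q$, and take the limit. Equation (8) says that $Y\hat q\subset\hat q^*Y$. When $\hat q^*=\overline{\hat q}$, this gives $Y\overline{\hat q}\subset\overline{\hat q}\,Y$, which is affiliation.

(c) Compression does not increase $\|\gamma\|_1$, so we may compress $h$ and $\gamma$ to a finite-dimensional $\mathfrak k\subset\mathfrak h_0$. Let $(e_j)$ be an orthonormal basis of $\mathfrak k$.

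By (6), the real-linear operators $h\pm2\gamma$ are symmetric and nonnegative for $\operatorname{Re}\langle\cdot,\cdot\rangle$. They are conjugate under multiplication by $i$. Their square roots therefore have the form $S\pm R$, with $S$ linear and $R$ antilinear, both symmetric. The Powers–Størmer inequality [10] states that $\|A^{1/2}-A'^{1/2}\|_2^2\le\|A-A'\|_1$ for nonnegative matrices. Applied to the real matrices $h\pm2\gamma$, it gives $8\sum_j\|Re_j\|^2\le8\|\gamma\|_1$. Moreover,
$$q(\varphi_z)=\|Sz+Rz\|^2=\sum_j|\langle Se_j,z\rangle+\langle z,Re_j\rangle|^2 .$$
With $b_j=a(Se_j)+a^*(Re_j)$, the compression of $\hat q$ is thus
$$\sum_j{:}b_j^*b_j{:}\;=\sum_jb_j^*b_j-\sum_j\|Re_j\|^2\ \ge\ -\|\gamma\|_1 .$$

(d) The vector is $e^{-\|z\|^2/2}\sum_na^*(z)^n\Omega/n!$ with $z=i\lambda Kf$, and the series converges in the graph norm of $\hat q$. By (1), $\varphi_z=\lambda Ef$. The Weyl shift $a^*(w)\mapsto a^*(w)+\langle z,w\rangle$ gives
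$$e^{-i\lambda\phi(f)}\,\overline{\hat q}\,e^{i\lambda\phi(f)}\Omega=q(\varphi_z)\Omega+a^*(hz+2\gamma z)\Omega+G\Omega .$$
The three terms are orthogonal, and both claims follow. ∎

**Proof of Theorem 1(b).** One direction is Lemma 6(c). If $\hat q_D$ is bounded below, Lemma 6(d) gives $q_D(Ef)\ge0$ for all real $f$. Every $\varphi\in\mathcal S$ agrees with some $Ef$ near $\operatorname{supp}D$, as one sees by cutting off its Cauchy data. ∎

## 4. Proof of Theorem 1(a)

Let $D$ have order at most two. By Lemmas 5 and 6, it remains to show that $hz=KD\psi_z$ is essentially self-adjoint on $\mathfrak h_0$. We will show that a deficiency vector is regular enough to allow integration by parts.

We use two standard facts about classical pseudodifferential operators on a closed manifold [12, Ch. 7, §§7–8]. Let $b(t)\in\Psi^1$ be a smooth family with real principal symbols.

* The equation $\partial_tv=ib(t)v$ has a propagator $\mathcal U(t,t')$, strongly continuous on every Sobolev space $H^s$.
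* (Egorov's theorem.) If $c(t)\in\Psi^r$ is a smooth family, so is $\mathcal U(0,t)c(t)\mathcal U(t,0)$. Its principal symbol is that of $c(t)$ composed with a Hamiltonian flow.

Fix a relatively compact open $U\supset\operatorname{supp}D$. The next lemma uses the factorization of the Klein–Gordon operator familiar from constructions of Hadamard states [13].

**Lemma 7.** There are a closed manifold $\Sigma'$ and linear maps $W:\mathcal D'(\Sigma')\to\mathcal D'(U)$ and $Z:\mathcal E'(U)\to\mathcal D'(\Sigma')$ such that:

(i) $\Lambda v-WZv\in C^\infty(U)$ for all $v\in\mathcal E'(U)$.

(ii) $Z$ maps $C_c^\infty(U)$ to $C^\infty(\Sigma')$. If $s>k+d$, then $WH^s\subset C^k(U)$, and $Z$ maps distributions of order at most $k$ into $H^{-s}$.

(iii) $A=ZDW$ belongs to $\Psi^1(\Sigma')$ and has real principal symbol.

*Proof. Reduction.* Write $M=\mathbb R\times\Sigma$ and $g=-N^2dt^2+g_t$, with Cauchy slices [14]. Let $d\mathrm{vol}=\mu\,dt\,dy$ and $w=\mu N^{-2}$. Replace the measure by $dt\,dy$, and replace $P$ and $D$ by $w^{-1/2}\mu Pw^{-1/2}$ and $w^{-1/2}\mu Dw^{-1/2}$. Multiply the kernels of $\Lambda$ and $E$ by $w^{1/2}\otimes w^{1/2}$. These smooth factors can be absorbed in $W$ and $Z$. We now have
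$$P=\partial_t^2+Q(t),$$
where $Q(t)$ is a second-order differential operator on $\Sigma$ with positive principal symbol $|\xi|_t^2$.

Choose a bounded open interval $I\ni0$ with $\bar U\subset I\times\Sigma$. The set $(J^+(\bar U)\cup J^-(\bar U))\cap(\bar I\times\Sigma)$ is compact. Embed a neighbourhood of its projection to $\Sigma$ in a closed manifold $\Sigma'$, by doubling a compact smooth domain if necessary. Extend $dy$ and $Q(t)$ to $\Sigma'$, keeping the principal symbol positive. For sources in $U$, the retarded and advanced solutions on $I\times\Sigma$ are supported in that compact set. By uniqueness they are also the retarded and advanced solutions on $I\times\Sigma'$. So $E$ is unchanged on $U\times U$.

*Factorization.* There are smooth families $b_\pm(t)\in\Psi^1$, with principal symbols $\pm|\xi|_t$, such that
$$Q-b_\pm^2+i\dot b_\pm\in\Psi^{-\infty}.$$
Indeed, any operator with that principal symbol leaves an error in $\Psi^1$. An error in $\Psi^{1-n}$ with principal symbol $\rho$ is reduced to $\Psi^{-n}$ by adding to $b_\pm$ an operator with principal symbol $\pm\rho/(2|\xi|_t)$. Take an asymptotic sum of the corrections.

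Let $\mathcal U_\pm$ be the corresponding propagators, and let $c(t)\in\Psi^{-1}$ be a smooth family of parametrices of $b_+(t)-b_-(t)$. Put
$$\tilde E(t,t')=-i\big(\mathcal U_+(t,t')-\mathcal U_-(t,t')\big)c(t').$$
Modulo smooth families of smoothing operators, it satisfies $P_t\tilde E=0$, $\tilde E|_{t=t'}=0$ and $\partial_t\tilde E|_{t=t'}=1$. The operator $E(t,t')$ satisfies these equations exactly. By Duhamel's formula, $E-\tilde E$ has a smooth kernel. Define
$$(W_\pm v)(t)=\mathcal U_\pm(t,0)v,\qquad Z_\pm f=\int\mathcal U_\pm(0,t)c(t)f(t)\,dt .$$
Then $-iE=W_-Z_--W_+Z_+$ modulo a smooth kernel.

Both $W_\pm$ and the transpose of $Z_\pm$ map $H^s$ continuously to $C^j(\bar I;H^{s-j})$ for all $j$. Sobolev embedding and duality give (ii) for both signs.

*Proof of (i).* For $v\in\mathcal D'(\Sigma')$, the function $PW_\pm v$ is smooth. So $WF(W_\pm v)$ lies in $\{\xi_0^2=|\xi|_t^2\}$, where $\xi_0$ is dual to $t$. On this set $\xi\ne0$. There $-i\partial_t-b_\pm(t)$ is microlocally a pseudodifferential operator with principal symbol $\xi_0\mp|\xi|_t$ [11, Thm. 18.1.35]. It annihilates $W_\pm v$, so $WF(W_\pm v)\subset\{\pm\xi_0>0\}$.

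For $v\in\mathcal E'(U)$, (1) now gives
$$\Lambda v-W_-Z_-v=\Lambda^Tv-W_+Z_+v\quad\text{modulo }C^\infty(U).$$
By (4), the left side has wave front set in $\{\xi_0<0\}$ and the right side in $\{\xi_0>0\}$. Both are therefore smooth. Take $W=W_-$ and $Z=Z_-$.

*Proof of (iii).* Use $\partial_t\mathcal U_-=ib_-\mathcal U_-$ to eliminate the time derivatives in $D$. This gives $(DWv)(t)=p(t)\mathcal U_-(t,0)v$, with $p(t)\in\Psi^2$ smooth and compactly supported in $t$. The principal symbol of $p(t)$ is the second-order symbol of $D$ at $\xi_0=-|\xi|_t$, which is real. Hence
$$A=\int\mathcal U_-(0,t)\,c(t)p(t)\,\mathcal U_-(t,0)\,dt ,$$
where $c(t)p(t)\in\Psi^1$ has real principal symbol. Egorov's theorem gives (iii). ∎

**Completion of the proof.** Since $\Lambda$ is a distribution, there is $k$ with $\|Kf\|\le C\|f\|_{C^k}$ on $C_c^\infty(U)$. Fix $s>k+2+d$. The group $e^{itA}$ acts on $H^{s}$ and $H^{-s}$ with norms at most $C'e^{\lambda_0|t|}$ for some $\lambda_0\ge0$. It suffices to show that $h^*z=i\lambda z$ implies $z=0$, for real $\lambda$ with $|\lambda|>\lambda_0$.

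Put $\psi=\psi_z$, which has order at most $k$ on $U$. For every test function $f$ we have $\overline{\Lambda\bar f}=\Lambda^Tf$, and so
$$i\lambda\psi(f)=\langle hK\bar f,z\rangle=\langle KD\Lambda\bar f,z\rangle=\psi(D\Lambda^Tf).$$
That is,
$$i\lambda\psi=\Lambda D\psi\quad\text{on }M.\tag{9}$$
Let $v=ZD\psi\in H^{-s}$. By (9) and (i), $i\lambda\psi-Wv$ is smooth on $U$. Applying $ZD$ shows that $r=(A-i\lambda)v$ is smooth. Moreover,
$$\frac d{dt}\big(e^{\lambda t}e^{itA}v\big)=ie^{\lambda t}e^{itA}r .$$
For $\lambda>\lambda_0$, integration gives $v=i\int_{-\infty}^0e^{\lambda t}e^{itA}r\,dt$, and this integral converges in $H^s$. For $\lambda<-\lambda_0$, integrate over $(0,\infty)$ instead. In both cases $v\in H^s$, so $\psi\in C^{k+2}(U)$.

Choose $f_n\in C_c^\infty(U)$ converging to $D\psi$ in $C^k$. Then $Kf_n$ converges to some $z'$. By (9), $\psi_{z'}=\Lambda D\psi=i\lambda\psi_z$, so $z'=i\lambda z$. Therefore
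$$i\lambda\|z\|^2=\lim_n\langle z,Kf_n\rangle=\int\bar\psi\,D\psi\,d\mathrm{vol}.$$
The right side is real, because $D$ is formally self-adjoint and $\psi\in C^2(U)$. Hence $z=0$. ∎

## 5. Proof of Theorem 2

The following flow-line argument is in the spirit of [5, 6].

**Lemma 8.** Let $Y$ be smooth, future timelike and divergence-free on $L$. If $\Delta\prec\Delta'$, then $\mathrm{Fl}(Y;\Delta)\le\mathrm{Fl}(Y;\Delta')$.

*Proof.* Let $S$ be a smooth spacelike Cauchy surface of $L$ [14]. Each maximal integral curve of $Y$ is an inextendible timelike curve, so it meets $S$ exactly once, transversally. The flow therefore identifies $L$ with an open subset of $\mathbb R\times S$, in which $Y=\partial_t$. Since $\operatorname{div}Y=0$, we have $d\mathrm{vol}=\mu(y)\,dt\,dy$.

The projection $\pi$ to $S$ is injective on achronal sets, so (2) reads $\mathrm{Fl}(Y;\Delta)=\int_{\pi\Delta}\mu\,dy$. Finally, $\Delta\prec\Delta'$ implies $\pi\Delta\subset\pi\Delta'$. ∎

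**Finiteness of $\eta_0$.** The pairs $(x,\nu)$ with $x\in\bar L$, $\nu\in\mathcal N_x^+$ and $\nu(X)=1$ form a compact set. For $x\in L$, the form $\varphi\mapsto\nu(J[\varphi](x))$ is a nonnegative $q_D$. By Lemma 5, the corresponding norms $\|\gamma\|_1$ have a finite supremum $C$. By Lemma 6(c), $\nu(J_\Psi(x))\ge(\eta-C)\|\Psi\|^2$. A vector on which all these $\nu$ are nonnegative is future causal. Hence $\eta_0\le C$.

**Construction of $B$.** Integrating $F$ in $x$ shows that $q_\Delta$ is the stress tensor smeared with a real test tensor. So $H(\Delta)$ is essentially self-adjoint by Theorem 1. By (7), the field $J_\Psi$ is smooth, it is divergence-free if $J$ is conserved, and
$$\langle\Psi,H(\Delta)\Psi\rangle=\mathrm{Fl}(J_\Psi;\Delta).\tag{10}$$
The field $J_\Psi-(\eta-\eta_0)\|\Psi\|^2X$ is future causal. Thus $J_\Psi$ is timelike for $\Psi\neq0$, and $H_0\ge(\eta-\eta_0)\mathrm{Fl}(X;\Delta_0)>0$. For $\Delta\in\mathcal A$ we get $0\le H(\Delta)\le H(\Delta_0)$, using Lemma 8 in the conserved case.

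Since $\mathcal F_0$ is a core for $H_0$, it is a core for $H_0^{1/2}$. So $H_0^{1/2}\mathcal F_0$ is dense, and the inequality $\|\overline{H(\Delta)}^{1/2}\Psi\|\le\|H_0^{1/2}\Psi\|$ extends to $\operatorname{Dom}H_0^{1/2}$. Therefore
$$C_\Delta=\overline{H(\Delta)}^{1/2}H_0^{-1/2}$$
is an everywhere defined contraction, and $B(\Delta)=C_\Delta^*C_\Delta$ is the required extension.

**(a) and (c).** On the dense set $H_0^{1/2}\mathcal F_0$, these follow from (10) and Lemma 8. They extend to all vectors because $0\le B\le1$. The statements about a Cauchy surface $S$ hold because every inextendible timelike curve through $\Delta$ meets $S$, at a point of $J^+(\Delta)\cup J^-(\Delta)$.

**(b).** For $x\in\Delta\cup\Delta_0$, the components of $\hat J(x)$ satisfy (8). By the continuity in Lemma 5 we may integrate (8) over $\Delta$ and over $\Delta_0$. Lemma 6(b) then shows that $\overline{H(\Delta)}$ and $H_0$ are affiliated with $\mathfrak W(O)$. So every unitary in $\mathfrak W(O)'$ commutes with $C_\Delta$, and $B(\Delta)\in\mathfrak W(O)$.

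**(d).** The vector $\Phi=\mathsf e^{-1/2}H_0^{1/2}\Psi$ has norm one, and $\langle\Phi,B(\Delta)\Phi\rangle=\mathsf e^{-1}\|\overline{H(\Delta)}^{1/2}\Psi\|^2$. Since $\|B(\Delta)-\frac12\|\le\frac12$, the expectations of $B(\Delta)$ in $\Phi$ and $\Psi$ differ by at most $\|\Phi-\Psi\|$. Since $|\sqrt x-1|\le|x-1|$, this is at most $\mathsf e^{-1}\|(H_0-\mathsf e)\Psi\|$. The last assertion follows from Lemma 6(d). ∎

## 6. Proof of Theorem 3

We smooth the energy current by averaging over diffeomorphisms, as in de Rham's regularization. We then repair causality and conservation by adding a flow along $u$.

Rescale $u$ outside $\bar O$ to make it complete. Its flow from a smooth spacelike Cauchy surface gives $M=\mathbb R\times\Sigma$, with $u=\partial_t$ and $d\mathrm{vol}=\mu\,dt\,dy$. Put $X=u/\mu$. Then $\operatorname{div}(\sigma X)=\mu^{-1}\partial_t\sigma$ for every function $\sigma$. In particular $\operatorname{div}X=0$.

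We suppress $\varphi$; all constants below are independent of it. By the dominant energy condition, $j$ is future causal. Also $e=\frac12(|d\varphi|^2+m^2\varphi^2)$, so the trace norm of $T$ is at most $(d+2)e\le 2d\,e$. Since $\operatorname{div}j=-\frac12T^{ab}(\mathcal L_ug)_{ab}$, we have on $O$
$$g(j,u)=-|u|^2e,\qquad|j|^2\le2|u|^2e^2,\qquad|\operatorname{div}j|\le d\,\kappa\,e .\tag{11}$$

**Smoothing.** Choose $\chi,\chi'\in C_c^\infty(O;[0,1])$ with $\chi=1$ near $\bar L$ and $\chi'=1$ near $\operatorname{supp}\chi$. Choose compactly supported vector fields $Y_1,\dots,Y_n$ on $\Sigma$ that span the tangent spaces over the projection of $\bar O$. Let $\zeta_a$ be the time-one flow of $\sum a_iY_i$. Put $\Theta_{s,a}(t,y)=(t+s,\zeta_a(y))$, and let $\iota_{s,a}$ be its Jacobian relative to $d\mathrm{vol}$.

Choose smooth probability densities $\theta(s)\le1/\tau$, supported in $|s|<\tau$, and $\varrho(a)$, supported in $|a|<\tau^2$. Define
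$$\bar j=\iint\iota_{s,a}\,\Theta_{s,a}^*j\ \theta\varrho\,ds\,da,\qquad
\bar e=\iint\iota_{s,a}\,\Theta_{s,a}^*e\ \theta\varrho\,ds\,da,\qquad
\tilde e=\int\iota_{0,a}\,\Theta_{0,a}^*e\ \varrho\,da .$$
The identity $\operatorname{div}(\iota\,\Theta^*j)=\iota\,\Theta^*\operatorname{div}j$ gives $|\operatorname{div}\bar j|\le d\kappa\bar e$ on $\operatorname{supp}\chi$, for small $\tau$.

We claim that, for small $\tau$,
$$\bar j+\kappa\tau\bar e\,u\quad\text{is future causal on }\operatorname{supp}\chi.\tag{12}$$
Fix $x\in\operatorname{supp}\chi$ and $\Theta=\Theta_{s,a}$. Put $v=(\Theta^*j)(x)$ and $e'=e(\Theta x)$. Taylor's formula gives $\|\Theta^*g-g\|\le\kappa_0\tau+O(\tau^2)$. We also have $\Theta^*u=u$ and $(\Theta^*g)(v,v)\le0$. With (11), these imply
$$g(v,v)\le2\tau\big(\kappa_0+O(\tau)\big)|u|^2e'^2,\qquad g(v,u)=-\big(1+O(\tau)\big)|u|^2e' .$$
For small $\tau$, the vector $v'=v+\kappa\tau e'u$ therefore satisfies $g(v',u)\le0$ and
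$$g(v',v')\le2\tau\big(\kappa_0-\kappa+O(\tau)\big)|u|^2e'^2\le0 .$$
So $v'$ is future causal, and averaging proves (12).

**Restoring conservation.** Put
$$r(y)=\int(\chi'\mu\tilde e)(t,y)\,dt,\qquad w(t,y)=\int_{-\infty}^t(\chi\mu\operatorname{div}\bar j)(t',y)\,dt' .$$
We have $(\mu\bar e)(t,y)=\int(\mu\tilde e)(t+s,y)\theta(s)\,ds$. For small $\tau$ it follows that $\tau\mu\bar e\le r$ on $\operatorname{supp}\chi$, and that $\int\chi\mu\bar e\,dt\le r$. The second bound gives $|w|\le d\kappa r$. Hence $\sigma=(d+1)\kappa r-w$ satisfies
$$\kappa\tau\mu\bar e\le\kappa r\le\sigma\le(2d+1)\kappa r\quad\text{on }\operatorname{supp}\chi .\tag{13}$$
Define
$$J'_\tau=\chi\,(\bar j+\kappa\tau\bar e\,u),\qquad J_\tau=\chi\,(\bar j+\sigma X).$$
Both are future causal by (12) and (13). On $L$ we have $\operatorname{div}J_\tau=\operatorname{div}\bar j-\mu^{-1}\partial_tw=0$.

Both expressions are linear in $T$. On the relevant supports, the maps $(s,a)\mapsto\Theta_{s,a}(x)$ and $(t,a)\mapsto\Theta_{0,a}(t,y)$ are submersions, depending smoothly on $x$ and $y$. Integration over their fibres shows that $\bar j$, $\bar e$, $r$ and $w$ have smooth kernels. So $J'_\tau$ and $J_\tau$ are currents, and their kernels have the stated supports.

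**Accuracy.** For fixed $\varphi$, we have $\bar j\to j$ and $\tau\bar e\to0$ uniformly on $\bar L$. This proves (a). An achronal set meets each line $y=\text{const}$ at most once, so (2) and (13) give
$$0\le\mathrm{Fl}(\sigma X;\Delta)\le(2d+1)\kappa\int r\,dy\le(2d+1)\kappa\int_Oe\,d\mathrm{vol}.$$
This proves (b). ∎

## 7. Proof of Theorem 4

For the current $J_f$ with $f$ fixed, the added energy $\eta\,\mathrm{Fl}(u;\Delta_R)$ diverges as $R\to\infty$. We suppress pair creation with a truncated Hilbert transform in time, which allows $\eta$ to tend to zero rapidly.

**One-particle estimates.** Let $\omega\ge m$ be the one-particle Hamiltonian in the direction $u$, and put $\mathsf H=d\Gamma(\omega)$. Use inertial coordinates with $\Sigma=\{x^0=0\}$. Then $\omega$ is comparable to $(m^2+|p|^2)^{1/2}$, and Plancherel's theorem gives
$$\|Kv\|\le C\int\|v(x^0,\cdot)\|_{L^2}\,dx^0,\qquad\|\partial^\alpha\psi_z(x^0,\cdot)\|_{L^2}\le C\|\omega^2z\|\quad(|\alpha|\le2).$$
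So for $D$ of order at most two, with bounded coefficients supported in a time slab,
$$\|KD\psi_z\|\le C_D\|\omega^2z\|.\tag{14}$$

For Borel $\Delta\subset\Sigma$, the flux of $J_f$ is $T(u,\partial_0)$ smeared with $f_\Delta=\int_\Delta f(\cdot-x)^2d^3x$. The functions $f_\Delta$ are supported in one slab, and each of their derivatives is bounded uniformly in $\Delta$. Thus (14) holds uniformly for the corresponding one-particle operators $h_\Delta$, also when $\Delta$ is unbounded.

Dominated convergence gives $h_{\Delta_R}z\to h_\Sigma z$ for $z\in\mathfrak h_0$. The function $f_\Sigma$ depends only on $x^0$ and has integral one, so $h_\Sigma=\omega$ by conservation of energy. In this notation, [1, Thm. 5.2(e)] says that the POVM $A_f^u$ on $\Omega^\perp$ satisfies
$$\langle\mathsf H^{1/2}\Phi,A^u_f(\Delta)\mathsf H^{1/2}\Phi\rangle=\langle\Phi,d\Gamma(h_\Delta)\Phi\rangle\qquad(\Phi\in\mathcal F_0).\tag{15}$$

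**The filter.** Let $\chi\in C_c^\infty(-1,1)$ be real and even, with $\chi(0)=1$. For $\ell=R^\beta$ put
$$(\mathcal H\varphi)(x)=\frac1\pi\,\mathrm{p.v.}\!\int\chi(t/\ell)\,\varphi(x+tu)\frac{dt}t,\qquad
\sigma_0(\lambda)=\frac1\pi\int\chi(t)\frac{\sin\lambda t}t\,dt,\qquad\sigma=\sigma_0(\ell\omega).$$
The operator $\mathcal H$ preserves $\mathcal S$. We have $\mathcal H\psi_z=\psi_{-i\sigma z}$ and $K\mathcal H^T=i\sigma K$, so $\sigma\mathfrak h_0\subset\mathfrak h_0$. The derivative $\sigma_0'$ is a Schwartz function and $\sigma_0(+\infty)=1$. Since $m>0$,
$$\epsilon_R:=\|\omega^2(1-\sigma)\|=O(R^{-n})\quad\text{for every }n.$$

For $q=q_D$ of order at most two, put $q^\sharp=\frac12(q+q\circ\mathcal H)$. Applying $\mathcal H^T$ to the test functions in (5) shows that $q^\sharp$ is admissible in every open set containing $\operatorname{supp}D+[-\ell,\ell]u$. By (6),
$$h^\sharp=\tfrac12(h+\sigma h\sigma),\qquad\gamma^\sharp=\tfrac12(\gamma-\sigma\gamma\sigma).$$
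By (14), $\|h(1-\sigma)\|\le C_D\epsilon_R$ on $\mathfrak h_0$. By symmetry the same bound holds for $(1-\sigma)h$. Write $h-\sigma h\sigma=(1-\sigma)h+\sigma h(1-\sigma)$, and likewise for $\gamma$. This gives
$$\|h^\sharp-h\|\le C\,C_D\,\epsilon_R,\qquad\|\gamma^\sharp\|_1\le C\epsilon_R\|\gamma\|_1 .\tag{16}$$
In particular $h^\sharp$ is a bounded symmetric perturbation of $h$. So $\hat q^\sharp$ is essentially self-adjoint, by §4 and Lemma 6(a).

**The local observables.** Take $X=u$ and
$$J^\sharp[\varphi]=\tfrac12\big(J_f[\varphi]+J_f[\mathcal H\varphi]\big).$$
Every $J^\sharp[\varphi]$ is smooth, future causal and divergence-free. By translation covariance, the norms $\|\gamma\|_1$ for the components of $J_f(x)$ do not depend on $x$. Hence (16) and Lemma 6(c) give $\eta_0\le C\epsilon_R$ for $J^\sharp$. Choose $\eta=\eta_0+e^{-R}$.

The components and fluxes of $J^\sharp$ are admissible, and its quantized fluxes are essentially self-adjoint. Together with the preceding paragraph, this is all that §5 uses to construct $B$ and prove (a) and (c). We obtain operators $H_R(\Delta)$ and effects $B_R(\Delta)$ on $L_R$. By Lemma 6(b), every $\overline{H_R(\Delta)}$ is affiliated with the stated algebra $\mathfrak W(O)$. As in §5, it follows that $B_R(\Delta)\in\mathfrak W(O)$.

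**Convergence.** For $\Delta\subset\Delta_R$, the unfiltered flux has $\|\gamma\|_1\le CR^3$. So for each $\Phi\in\mathcal F_0$, (16) gives
$$\sup_{\Delta\subset\Delta_R}\big\|\big(H_R(\Delta)-d\Gamma(h_\Delta)\big)\Phi\big\|\le C_\Phi(1+R^3)(\epsilon_R+\eta)\longrightarrow0 .\tag{17}$$
Write $H_R=\overline{H_R(\Delta_R)}$. Then $H_R\Phi\to\mathsf H\Phi$.

The space $\mathcal F_0$ is a core for each $H_R$. It is also a core for $\mathsf H$, being dense and invariant under $e^{it\mathsf H}$. Hence $\theta(H_R)\to\theta(\mathsf H)$ strongly for every bounded continuous $\theta$ [15, Thms. VIII.25(a), VIII.20]. Taking $\theta(x)=\sqrt{|x|}/(1+|x|)$ gives
$$H_R^{1/2}\Phi=\theta(H_R)(1+H_R)\Phi\longrightarrow\mathsf H^{1/2}\Phi .$$

Let $\Psi=\mathsf H^{1/2}\Phi$. By this limit, (17) and (15), we have uniformly in $\Delta\subset\Delta_R$
$$\langle\Psi,B_R(\Delta)\Psi\rangle=\langle H_R^{1/2}\Phi,B_R(\Delta)H_R^{1/2}\Phi\rangle+o(1)=\langle\Phi,H_R(\Delta)\Phi\rangle+o(1)=\langle\Psi,A^u_f(\Delta)\Psi\rangle+o(1).$$
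Also $\langle\Psi,A_f^u(\Sigma\setminus\Delta_R)\Psi\rangle\to0$ by $\sigma$-additivity. This proves the theorem for $\Psi\in\mathsf H^{1/2}\mathcal F_0$. That space is dense in $\Omega^\perp$ and all the effects have norm at most one, so the theorem holds for every $\Psi\perp\Omega$. ∎
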